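# NNLO + parton-shower matching for $Wc$ production with a massive charm quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a formula that matches next-to-next-to-leading-order (NNLO) QCD corrections to a parton shower for $pp\to c\,\ell^-\bar\nu_\ell$ and $pp\to\bar c\,\ell^+\nu_\ell$, with a massive charm quark. This is one order beyond the existing generators. The formula requires the azimuthally averaged two-loop transverse-momentum soft factor for two beams and one heavy quark. We compute it in closed form, in terms of Nielsen polylogarithms of a single kinematic ratio, and validate it analytically against known anomalous dimensions and soft functions. The result also applies to $tW$ production. The two-loop hard function is an external input, and no numerical implementation is presented.

## 1 Introduction

A $W$ boson and a charm quark are produced at the LHC mostly through the scattering of a gluon off a strange quark. Their cross section therefore constrains the strange content of the proton [1], and it has been measured at 13 TeV by CMS and ATLAS [2].

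The next-to-leading-order (NLO) corrections with a massive charm quark [3] were matched to parton showers in Ref. [4], and by Ferrario Ravasio and Oleari in the POWHEG BOX RES [5]. In the latter work the dominant theoretical error, about 10%, comes from missing higher orders. NNLO results are available at fixed order for a massless charm quark [6].

NNLO + parton-shower (NNLO+PS) accuracy has been reached with the MiNNLO$_{\rm PS}$ method for colour singlets [7], and for heavy-quark pairs with or without a colour singlet [8]. To our knowledge it has not been formulated for a single heavy quark.

The method needs the two-loop soft function at small transverse momentum, averaged over the azimuth. For heavy-quark pairs this average is evaluated numerically [9]. Liu and Monni obtained the unaveraged function analytically, in terms of more than 8000 Goncharov polylogarithms [10]. Special kinematic configurations were treated in Refs. [11], and the related soft coupling for massive emitters in Ref. [12].

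In this paper we obtain two results:

1. The averaged two-loop soft factor for one heavy quark, in closed form and for arbitrary mass and momentum. It is given by Eq. (3.12), with Eqs. (3.13), (3.15), (3.16) and (3.20).
2. A matching formula for $Wc$ production, Eqs. (4.4)–(4.6), and the derivation of its NNLO accuracy. The total-derivative argument used there is that of Refs. [7].

We use the standard transverse-momentum factorization formula without rederiving it. The work is analytic throughout. Unlike Ref. [5], it does not come with a running generator or a comparison with data.

Sect. 2 defines the process and collects the known ingredients. In Sect. 3 we compute and validate the soft factor. The matching is constructed in Sect. 4.

## 2 The process and the known ingredients

### 2.1 Flavour scheme and notation

The Born process is $g(p_1)\,q(p_2)\to\ell^-\bar\nu_\ell\,c(p_c)$, with $q=s,d$. The $W^+$ case follows by charge conjugation. We use the decoupling scheme with $n_l=3$ light flavours and a charm quark of mass $m$.

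As in Ref. [5], we require $m_{\ell\nu}>m$, so that no charm propagator goes on shell. We keep final states with exactly one heavy quark. Those with more heavy quarks are separately finite and can be added.

We set $a=\alpha_S/4\pi$, count orders relative to the Born term, and define

$$\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_l,\qquad K=\left(\tfrac{67}9-2\zeta_2\right)C_A-\tfrac{20}9T_Fn_l .$$

The kinematic variables are $Q^2=2p_1\cdot p_2$, $v=p_c/m$ and $\mathbf u=\mathbf p_{Tc}/m$.

With three coloured legs, colour conservation removes the $f^{abc}T_1^aT_2^bT_v^c$ correlation. It also turns $c_{ij}=-T_i\cdot T_j$ into numbers: $c_{12}=c_{1v}=C_A/2$ and $c_{2v}=C_F-C_A/2$. We write

$$\bar C=\frac{C_A+C_F}2,\qquad \lambda_i=\ln\frac{2p_i\cdot p_c}{mQ},\qquad \Lambda=c_{1v}\lambda_1+c_{2v}\lambda_2 .$$

### 2.2 Factorization at small transverse momentum

Let $\mathbf q$ be the transverse momentum of the $Wc$ system. Let $\Phi$ be the Born configuration obtained by boosting $\mathbf q$ away at fixed invariant mass and rapidity. Through $O(a^2)$, and up to terms suppressed by a power of $q$, one has [13]

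$$\frac{d\sigma}{d\Phi\,d^2\mathbf q}=\sum_f\int\!\frac{d^2\mathbf b}{(2\pi)^2}\,e^{i\mathbf b\cdot\mathbf q}\;H_f^{kl}\,F_g^{kl}\,F_q\;\exp\Big[\sum_{i<j}c_{ij}E_{ij}-\bar CE_{12}\Big].\tag{2.1}$$

Here $f$ runs over the quark flavours and the two assignments of the beams. The other factors are as follows.

**Hard function.** $H_f^{kl}$ is the squared $\overline{\rm MS}$ finite remainder of the virtual amplitude, with open gluon polarization indices. It contains the flux factor and all off-shell, spin-correlation and CKM effects. It obeys [14]

$$\frac{d\ln H_f}{d\ln\mu^2}=\Gamma_f(\mu)=\gamma_{\rm cusp}\Big(\bar C\ln\frac{Q^2}{\mu^2}+\Lambda\Big)+\gamma^g+\gamma^q+\gamma^Q .\tag{2.2}$$

Here $\gamma_{\rm cusp}=4a(1+Ka)$. The anomalous dimensions $\gamma^g=-\beta_0a+\dots$ and $\gamma^q=-3C_Fa+\dots$ are the standard two-loop massless ones, and

$$\gamma^Q=C_F\left\{-2a+a^2\left[-2K+4(1-\zeta_3)C_A\right]\right\}.\tag{2.3}$$

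**Parton distributions.** $F_g$ and $F_q$ are the transverse-momentum-dependent distributions, with Collins–Soper scale $Q^2$. At $\mu=\mu_b\equiv2e^{-\gamma_E}/b$ they read [15]

$$F_g^{kl}F_q=e^{\gamma^r\bar C\ln(Q^2/\mu_b^2)}\,\tfrac12\Big\{\delta^{kl}[C\otimes f]_g+(\delta^{kl}-2\hat b^k\hat b^l)[G\otimes f]_g\Big\}[C\otimes f]_q .\tag{2.4}$$

The coefficients $C$ are needed to two loops. For a parent parton $j$ with Casimir $C_j$, $G_{gj}=4aC_j(1-z)/z$.

**Soft exponents.** $E_{ij}$ is the correlated soft emission from the dipole $ij$, per unit colour charge. It is weighted with $e^{i\mathbf b\cdot\mathbf k_T}$, where $k$ is the total emitted momentum.

For two light-like directions with $n\cdot n'=2$, an additional weight $e^{-\alpha\,n\cdot k-\alpha'n'\cdot k}$ regulates the rapidity divergences. For $\alpha\alpha'\to0$ and $\mu=\mu_b$, the exponent is [16]

$$E_0=c^\perp+\gamma^r\ln\frac{b^2}{4\alpha\alpha'},\qquad \gamma^r=a^2\left[\left(28\zeta_3-\tfrac{808}{27}\right)C_A+\tfrac{224}{27}T_Fn_l\right],\tag{2.5}$$

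where $c^\perp=-2\zeta_2a+c_2^\perp a^2$ and

$$c_2^\perp=\left(\tfrac{2428}{81}-\tfrac{67}3\zeta_2-\tfrac{154}9\zeta_3+10\zeta_4\right)C_A+\left(-\tfrac{656}{81}+\tfrac{20}3\zeta_2+\tfrac{56}9\zeta_3\right)T_Fn_l .$$

At two loops Eq. (2.5) holds whether the lines are incoming or outgoing. It remains to compute $E_{1v}$ and $E_{2v}$.

## 3 Details of the two-loop soft factor

### 3.1 Reduction to a function of one variable

For the dipole $iv$ take $n=p_i/(p_i\cdot v)$. Define $\kappa=n\cdot k$ and $\mathbf t=\mathbf k_\perp/\kappa$, where $k_\perp$ is the component of $k$ orthogonal to $n$ and $v$. Then $k=\kappa v+k_\perp$ up to a multiple of $n$, so the momentum transverse to the beams is

$$\mathbf k_T=\kappa\,(\mathbf t+\mathbf u).$$

With $s=\mathbf t^2$ we use the shorthands

$$A=1+s,\quad \eta=\frac1A,\quad \xi=\frac sA,\quad L=\ln A,\quad \tau=\frac{1-\sqrt\eta}{1+\sqrt\eta}.\tag{3.1}$$

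We denote the Nielsen polylogarithms by $S_{n,p}$, and set $\chi_n(x)=\frac12[{\rm Li}_n(x)-{\rm Li}_n(-x)]$.

We work in $4-2\epsilon$ dimensions, with $[d\mathbf t]=e^{\epsilon\gamma_E}\pi^{\epsilon-1}d^{2-2\epsilon}\mathbf t$. Scale and rotation invariance give the bare exponent

$$E_{iv}=4\sum_{j\ge1}a_0^j\int\frac{d\kappa}\kappa\Big(\frac\mu\kappa\Big)^{2j\epsilon}\int[d\mathbf t]\;\rho^{(j)}(s;\epsilon)\;e^{i\kappa\,\mathbf b\cdot(\mathbf t+\mathbf u)},\tag{3.2}$$

where the rapidity regulator, which acts at $s\to\infty$, is understood. The one-gluon eikonal factor gives $\rho^{(1)}=\rho_1\equiv s/A^2$. The charm transverse momentum enters only through $y=\hat{\mathbf b}\cdot\mathbf u=u\cos\phi$.

We regulate all dipoles with $\exp[-2\delta\,(p_1+p_2)\cdot k/Q]$ and let $\delta\to0$. Then $E_{12}=c^\perp+2\gamma^r\ln(b/2\delta)$.

Next we split $\rho^{(j)}$ into two parts:

- The density of the massless dipole formed by $n$ and $n'=2v-n$. It gives Eq. (2.5) with $\alpha=-i\,\mathbf b\cdot\mathbf u$ and $\alpha'=\delta e^{-\lambda_i}$.
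- A remainder, which falls as $s^{-2}$ up to logarithms. It needs no rapidity regulator, and we call its contribution $\delta E(y)$.

Using $c_{1v}+c_{2v}=C_F$, we find at $\mu=\mu_b$

$$\sum_{i<j}c_{ij}E_{ij}-\bar CE_{12}=\gamma^r\Lambda+C_F\,\Omega(y),\qquad \Omega(y)=\tfrac12c^\perp-\gamma^r\ln(-2iy)+\delta E(y).\tag{3.3}$$

The difference $\Omega(y)-\Omega(0)$ is finite, so it requires the renormalized density only in four dimensions.

### 3.2 Double-real and real-virtual contributions

Let the two soft partons carry fractions $z$ and $\bar z=1-z$ of $\kappa$, with $\mathbf t_1=\mathbf t+\bar z\,\mathbf r$ and $\mathbf t_2=\mathbf t-z\,\mathbf r$. Define

$$w=z\bar z,\quad D_j=1+\mathbf t_j^2,\quad D=zD_1+\bar zD_2=A+wr^2,$$

$$P=D_1+D_2,\quad \Pi=D_1D_2,\quad G=P-r^2 .$$

For $\kappa=1$ one has $2v\cdot k_1=zD_1$, $2v\cdot k_2=\bar zD_2$ and $2k_1\cdot k_2=wr^2$.

The correlated two-gluon emission is $-g^4C_A\sum_{ij}T_i\cdot T_j\,\mathcal S_{ij}$, with the functions $\mathcal S_{ij}$ of Refs. [17]. We drop a term that depends on one leg only and cancels by colour conservation. In our variables they become

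$$\begin{aligned}
\mathcal S_{nn}&=\frac{8(1-\epsilon)}{wr^4},\\
\mathcal S_{nv}&=\frac{4(1-\epsilon)P}{wr^4D}+\frac{2G}{w^2r^2\Pi}\Big(2-\frac{wP}D\Big)-\frac8{wr^2D}+\frac{4(wP-G+D)}{w^2r^2\Pi D},\\
\mathcal S_{vv}&=\frac{8(1-\epsilon)\Pi}{wr^4D^2}+\frac{16}{w\Pi D^2}+\frac8{w^2r^2\Pi}-\frac{16}{wr^2D^2}.
\end{aligned}$$

The dipole combination is $2\mathcal S_{nv}-\mathcal S_{nn}-\mathcal S_{vv}=8[(1-\epsilon)Y-2X+F/w^2]$, where

$$X=\frac{D-1}{wr^2D^2},\qquad Y=\frac{(D_1-D_2)^2}{r^4D^2},\qquad F=\frac{G(D-1)+wP(1-G/2)}{r^2\Pi D}-\frac{2w}{\Pi D^2}.$$

The corresponding quark-pair factor is $8T_Fn_l(X-Y)$. Let a bar denote $\int_0^1dz\,w^{1-2\epsilon}\int[d\mathbf r]$. Including the Bose factor, we obtain

$$\rho^{(2)}_{RR}=C_A\left[(1-\epsilon)\bar Y-2\bar X+J\right]+2T_Fn_l\,(\bar X-\bar Y),\qquad J=\overline{F/w^2}.\tag{3.4}$$

Since $D_1-D_2=2\,\mathbf t\cdot\mathbf r+(1-2z)r^2$, the first two integrals are beta functions in $z$ and in $wr^2$. Up to $O(\epsilon)$,

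$$\bar X=-A^{-\epsilon}\rho_1\Big(\frac1\epsilon+2\Big)+\eta^2,\qquad \bar Y=-A^{-\epsilon}\rho_1\Big(\frac1{3\epsilon}+\frac89\Big)+\frac{\eta^2}3 .\tag{3.5}$$

**The integral $J$.** By the $1\leftrightarrow2$ symmetry we may replace $1/\Pi\to2\bar z/(DD_1)$, and $P/\Pi\to2/D_1$ in the term with an explicit $P$. We then change variable to $\mathbf r'=\bar z\,\mathbf r$ and set $x=r'^2/A$ and $e=\bar z+zx$. This gives

$$D=\frac{Ae}{\bar z},\qquad \bar zG=A(1-x)+(1-2z)D_1 .$$

Only $1/D_1$ still depends on the direction of $\mathbf r'$. Let $\omega$ be the angular average of $A/D_1$. At $\epsilon=0$ it equals $[(1-x)^2+4\eta x]^{-1/2}$. With $\psi=(1-x)\omega$,

$$J=\int\frac{[d\mathbf r']}{r'^2}\int_0^1\frac{dz}{z^{1+2\epsilon}}\,\mathcal J(z,x),$$

$$\mathcal J=(\psi+1-2z)\Big[\frac{2-z}{Ae}-\frac{2\bar z}{A^2e^2}\Big]+\frac{2w\,\omega}{A^2e}-\frac{4xz\bar z^2\omega}{A^3e^3}.\tag{3.6}$$

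The soft singularity comes from $\mathcal J(0,x)=2\rho_1(\psi+1)$. One Feynman parameter gives

$$\int\frac{[d\mathbf r']}{r'^2}(\psi+1)=2e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\int_0^1d\alpha\,\alpha^{-1-\epsilon}(A-\alpha s)^{-\epsilon}.$$

This part of $J$ is therefore $A^{-\epsilon}\rho_1\left[2/\epsilon^2+\zeta_2-2{\rm Li}_2(\xi)\right]$.

The remaining collinear singularity comes from $\mathcal J(z,0)-\mathcal J(0,0)=-2z\rho_1$. Integrated over $x<1$, it gives $A^{-\epsilon}\rho_1(2/\epsilon+4)$.

After these two subtractions we can set $\epsilon=0$, and the integrand is rational in $z$. We integrate over $z$ and fold $x>1$ onto $x<1$, using $\omega(1/x)=x\,\omega(x)$. With $l=-\ln x$ and $\bar x=1-x$, the result is

$$\int_0^1\frac{dx}x\left\{(3\eta-4\eta^2)\,l\Big[\psi-\frac{1+x}{\bar x}\Big]+2\eta^2\Big[(1+x)\omega-1-\frac{x\omega l}{\bar x}\Big]-4\eta^3x\omega\,\frac{(1+x^2)l-1+x^2}{\bar x^3}\right\}.$$

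Put $x=e^{-2\theta}$ and $R=\sqrt{\sinh^2\theta+\eta}$, and note that

$$\int_0^\infty d\theta\left(\frac{\cosh\theta}R-1\right)=\frac L2 .\tag{3.7}$$

The finite part becomes $(3\eta-4\eta^2)(M_1-2\zeta_2)+2\eta^2(L-M_2)-4\eta^3M_3$, with

$$\begin{aligned}
M_1&=4\int_0^\infty d\theta\;\theta\Big(\frac{\sinh\theta}R-1\Big)={\rm Li}_2(\xi)-\zeta_2,\\
M_2&=\int_0^\infty\frac{\theta\,d\theta}{R\sinh\theta}=\frac1{\sqrt\eta}\Big[\frac{\pi^2}8-\chi_2(\tau)\Big],\\
M_3&=\int_0^\infty d\theta\,\frac{\theta\cosh2\theta-\sinh\theta\cosh\theta}{2R\sinh^3\theta}=\frac{3-A}4M_2+\frac A8(2+L).
\end{aligned}\tag{3.8}$$

For the first two, integrate by parts, differentiate with respect to $\eta$ and use Eq. (3.7). This yields $dM_1/d\xi=L/\xi$ and $d(\sqrt\eta M_2)/d\sqrt\eta=L/(2\xi)$. Both $M_1$ and $\sqrt\eta M_2$ vanish at $\eta=0$. The third follows by parts from

$$\frac d{d\theta}\frac{R\cosh\theta}{\sinh^2\theta}=-\frac{(1+\eta)\sinh^2\theta+2\eta}{R\sinh^3\theta},\qquad \frac d{d\theta}\frac R{\sinh\theta}=-\frac{\eta\cosh\theta}{R\sinh^2\theta}.$$

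**The real-virtual term.** The one-loop soft current with one massive leg [18] gives

$$\rho^{(2)}_{RV}=C_AA^{-\epsilon}\rho_1\,{\rm Re}\Big\{e^{i\pi\epsilon}\Big[-\frac2{\epsilon^2}-\zeta_2+\frac{h\,(\ln^2h+\pi^2)}{1+h}+O(\epsilon)\Big]\Big\}.\tag{3.9}$$

Here $h$ is the ratio $(n\cdot k)/(2\,n\cdot v\;v\cdot k)$, in which a product of two outgoing momenta carries a phase $e^{-i\pi}$. In the Euclidean region $h>0$, the square bracket is real to all orders in $\epsilon$.

For an outgoing heavy quark $h=e^{i\pi}/A$, and the real part is $-2/\epsilon^2+5\zeta_2-L^2/s$.

**The sum.** In the sum of Eqs. (3.4) and (3.9) the double poles cancel. What remains is $\rho^{(2)}=\beta_0A^{-\epsilon}\rho_1/\epsilon+\rho_2+O(\epsilon)$, with

$$\begin{aligned}
\rho_2&=K\rho_1-\beta_0\eta^2+C_A\,\nu(s),\\
\nu(s)&=\eta^2\Big[(s-1)M_1+1+2\zeta_2+\tfrac32L-L^2-(1+3\eta)M_2\Big].
\end{aligned}\tag{3.10}$$

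Coupling renormalization removes the single pole, and we arrive at

$$\Omega(y)-\Omega(0)=4\int\frac{d\kappa}\kappa\frac{d^2\mathbf t}\pi\Big[a\rho_1+a^2\Big(\rho_2-\beta_0\rho_1\ln\frac{\kappa^2A}{\mu^2}\Big)\Big]\Big(e^{i\kappa\mathbf b\cdot(\mathbf t+\mathbf u)}-e^{i\kappa\mathbf b\cdot\mathbf t}\Big).\tag{3.11}$$

### 3.3 The azimuthal average

Write Eq. (3.11) as $a\Delta_1+a^2\Delta_2$. We show in Sect. 3.4 that $\Omega(0)=a^2\Omega_0$. With $\langle\,\cdot\,\rangle$ denoting the average over $\phi$, the soft factor is

$$\mathbb S=\big\langle e^{C_F\Omega}\big\rangle=1+aC_F\langle\Delta_1\rangle+a^2\Big[\tfrac12C_F^2\langle\Delta_1^2\rangle+C_F\big(\langle\Delta_2\rangle+\Omega_0\big)\Big].\tag{3.12}$$

Outside integrals, the shorthands (3.1) are from now on evaluated at $s=u^2=p_{Tc}^2/m^2$.

**Terms linear in the exponent.** The average turns the exponentials in Eq. (3.11) into Bessel functions, for which

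$$\int_0^\infty\frac{d\kappa}\kappa\Big(\frac\kappa{\mu_b}\Big)^{2p}J_0(\kappa bt)=\frac{t^{-2p}}{2p}\left[1+O(p^3)\right].$$

At most one power of $\ln\kappa$ occurs, so $J_0(\kappa bt)$ can be replaced by the condition $\kappa t<\mu_b$.

Furthermore, the average of $\ln|\mathbf t+\mathbf u|^2$ over the direction of $\mathbf t$ is $\ln\max(s,u^2)$. The two-loop density thus appears under a single radial integral:

$$\langle\Delta_1\rangle=-2I[\rho_1],\qquad \langle\Delta_2\rangle=-2I[\rho_2]-\beta_0Z,$$

$$I[\rho]=\int_0^{u^2}\!ds\,\rho(s)\ln\frac{u^2}s,\qquad Z=\int\frac{d^2\mathbf t}\pi\,\rho_1\Big[\ln^2\frac{|\mathbf t+\mathbf u|^2}A-\ln^2\frac sA\Big].$$

Direct integration gives

$$I[\eta^2]=L,\qquad I[\rho_1]=-{\rm Li}_2(-u^2)-L,\qquad I[\rho_1L]=S_{1,2}(-u^2)-{\rm Li}_2(-u^2)-\tfrac12L^2-L .$$

For $Z$ we also need

$$\int\frac{d^2\mathbf t}\pi\frac{|\mathbf t+\mathbf u|^{2p}}{A^j}=\frac{\Gamma(1+p)\Gamma(j-1-p)}{\Gamma(j)}\,{}_2F_1(-p,j-1-p;1;-u^2).$$

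We subtract the value at $u=0$ and expand to order $p^2$ for $j=1,2$. This gives $Z=4S_{1,2}(-u^2)-2L^2-2{\rm Li}_2(-u^2)-2I[\rho_1L]=2S_{1,2}(-u^2)-L^2+2L$. Therefore

$$\boxed{\begin{aligned}\langle\Delta_1\rangle&=2\,{\rm Li}_2(-u^2)+2L,\\ \langle\Delta_2\rangle&=K\langle\Delta_1\rangle+\beta_0\left[L^2-2S_{1,2}(-u^2)\right]-2C_A\,I[\nu].\end{aligned}}\tag{3.13}$$

We compute $I[\nu]$ in two steps, each of which can be checked by differentiation. First,

$$\begin{aligned}\int_0^{u^2}\!ds\,\nu={}&(L+1-2\xi){\rm Li}_2(\xi)-2S_{1,2}(\xi)-\zeta_2(L+3)+(2+4\zeta_2)\xi\\&+\eta(L^2-L)+2\eta(1+\eta)M_2 .\end{aligned}\tag{3.14}$$

A second integration, with measure $du^2/u^2=d\xi/(\xi\eta)$, gives

$$\boxed{\begin{aligned}I[\nu]={}&\tfrac12{\rm Li}_2^2(\xi)-2S_{2,2}(\xi)+3S_{1,3}(\xi)+(4-2L)S_{1,2}(\xi)+{\rm Li}_3(\xi)\\&+\left(\tfrac12L^2-L-\zeta_2\right){\rm Li}_2(\xi)-\tfrac12\zeta_2L^2+(2+4\zeta_2)L\\&+\pi^2\left[\ln(1-\tau)-\tfrac12(1-\sqrt\eta)\right]-4\chi_3(\tau)-4\sqrt\eta\,\chi_2(\tau).\end{aligned}}\tag{3.15}$$

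**Products of one-loop terms.** These require $\Delta_1$ before averaging. Integrating Eq. (3.11) over $\kappa$ and over the component of $\mathbf t$ orthogonal to $\mathbf b$, we find

$$\frac{d\Delta_1}{dy}=-4\int_{-\infty}^\infty dt\;\frac{(1+t^2)^{-1/2}-\frac12(1+t^2)^{-3/2}}{t+y+i0}.$$

With $y=\sinh\vartheta$ and $T=\tanh\vartheta$, it follows that

$$\Delta_1=4\vartheta\,(T-\vartheta)+2\pi i\,(2\vartheta-T).$$

The moments $\langle y^{2j}\rangle=u^{2j}(\tfrac12)_j/j!$ imply three relations:

$$\langle\cosh2p\vartheta\rangle={}_2F_1(p,-p;1;-u^2),\qquad u^2\frac{d\langle\vartheta^j\rangle}{du^2}=\frac j2\langle\vartheta^{j-1}T\rangle,$$

$$\frac d{du^2}\frac{\langle\vartheta^2(1-T^2)\rangle}{\sqrt\eta}=\sqrt\eta\,\frac{d\langle\vartheta^2\rangle}{du^2}.$$

In the next formulae ${\rm Li}_2$ and $S_{n,p}$ have argument $-u^2$. The relations give

$$\langle\vartheta^2\rangle=-\tfrac12{\rm Li}_2,\qquad \langle\vartheta T\rangle=\tfrac12L,\qquad \langle\vartheta^2(1-T^2)\rangle=2\sqrt\eta\,\chi_2(\tau),$$

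$$\langle\vartheta^4\rangle=\tfrac34{\rm Li}_2^2-3S_{2,2},\qquad \langle\vartheta^3T\rangle=-\tfrac34L\,{\rm Li}_2-\tfrac32S_{1,2}.$$

Together with $\langle T^2\rangle=1-\sqrt\eta$, they lead to

$$\boxed{\begin{aligned}\tfrac12\langle\Delta_1^2\rangle={}&6\,{\rm Li}_2^2-24S_{2,2}+24S_{1,2}+(12L-4){\rm Li}_2-16\sqrt\eta\,\chi_2(\tau)\\&+2\pi^2\left(\langle\Delta_1\rangle-1+\sqrt\eta\right).\end{aligned}}\tag{3.16}$$

The linearly polarized gluons in Eq. (2.4) require one more average. From $\langle y^{2j}\cos2\phi\rangle=\frac j{j+1}\langle y^{2j}\rangle$,

$$\langle\Delta_1\cos2\phi\rangle=\langle\Delta_1\rangle-\frac1{u^2}\int_0^{u^2}du'^2\,\langle\Delta_1\rangle=4-2\Big(1+\frac2{u^2}\Big)L .\tag{3.17}$$

### 3.4 The constant term

The constant $\Omega(0)$ describes a heavy particle without transverse momentum. This configuration is covered by Refs. [11], so we claim no novelty for it. We derive it here in our own conventions.

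For $|y|\to\infty$ we can replace $\mathbf t+\mathbf u$ by $\mathbf u$ in $\delta E$, because its $\mathbf t$ integral converges at large $s$. The massless subtraction then becomes scaleless. What is left is the logarithm of the Laplace-space heavy-quark shape function, per unit colour charge.

With $\ell=\ln(-2iy)$, the two-loop result of Ref. [19] reads

$$a\left(-4\ell^2+4\ell-5\zeta_2\right)+a^2\left[-\tfrac83\beta_0\ell^3+4(\beta_0-K)\ell^2-s_1\ell+s_0\right],\tag{3.18}$$

$$\begin{aligned}s_1&=\left(\tfrac{220}{27}+\tfrac{112}3\zeta_2-36\zeta_3\right)C_A+\left(\tfrac{16}{27}-\tfrac{32}3\zeta_2\right)T_Fn_l,\\ s_0&=\left(-\tfrac{326}{81}-\tfrac{233}6\zeta_2-\tfrac{283}9\zeta_3+\tfrac{107}2\zeta_4\right)C_A+\left(-\tfrac8{81}+\tfrac{14}3\zeta_2+\tfrac{44}9\zeta_3\right)T_Fn_l .\end{aligned}$$

That calculation has an incoming heavy quark and an outgoing light-like line. Its double-real term is the same as ours, but it has $h=e^{-i\pi}/A$ in Eq. (3.9). The square bracket there is then the complex conjugate of ours.

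Our real-virtual density therefore differs from it by $-4\pi^2\epsilon\,C_A\eta^2L+O(\epsilon^2)$. The $\kappa$ integral in Eq. (3.2) supplies $4\Gamma(-4\epsilon)\simeq-1/\epsilon$, and $\int_0^\infty ds\,\eta^2L=1$. For an outgoing heavy quark we must thus replace

$$s_0\to s_0+4\pi^2C_A .$$

A mismatch of this size between the shape function and the soft fragmentation function was reported in Ref. [20].

We now compare the two sides of Eq. (3.3) at large $u$. From Eq. (3.15),

$$I[\nu]\to(2-2\zeta_3)\ln u^2-\nu_0,\qquad \nu_0=\int_0^\infty ds\,\nu\ln s=3\zeta_2-\tfrac32\zeta_3-\tfrac54\zeta_4-\pi^2\ln2 .$$

Hence $\langle\Delta_1\rangle\to-4\ln^2u+4\ln u-2\zeta_2$, and

$$\begin{aligned}\langle\Delta_2\rangle\to{}&-\tfrac83\beta_0\ln^3u+4(\beta_0-K)\ln^2u+\left[4K-8(1-\zeta_3)C_A\right]\ln u\\&-2\zeta_2K-2\zeta_3\beta_0+2C_A\nu_0 .\end{aligned}\tag{3.19}$$

On the other side we average Eq. (3.18), using

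$$\langle\ell\rangle=\ln u,\qquad \langle\ell^2\rangle=\ln^2u-\zeta_2,\qquad \langle\ell^3\rangle=\ln^3u-3\zeta_2\ln u-\tfrac32\zeta_3 .$$

All powers of $\ln u$ agree. The one-loop constants also agree, so $\Omega(0)$ has no $O(a)$ term. At two loops,

$$\Omega_0=s_0+4\pi^2C_A+\tfrac12c_2^\perp+6\zeta_2K+(6\zeta_3-4\zeta_2)\beta_0-2C_A\nu_0,$$

that is,

$$\boxed{\Omega_0=\left(\tfrac{296}{27}-2\zeta_2-15\zeta_3+2\pi^2\ln2+31\zeta_4\right)C_A-\tfrac{112}{27}T_Fn_l .}\tag{3.20}$$

### 3.5 Analytic validation

Besides the cancellation of the poles, the calculation passes four tests.

**Massless limit.** For $s\to\infty$ we find $\rho_2/\rho_1\to K$, the two-loop cusp coefficient. It was not an input in Sect. 3.2.

**Light-flavour term.** The $n_l$ part of Eqs. (3.10) and (3.11) has the form found at fixed momentum fraction in Eq. (3.24) of Ref. [12], including the scale of the coupling.

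**Heavy-quark anomalous dimension.** Eq. (3.14) gives $\int_0^\infty\nu\,ds=2-2\zeta_3$. This is the value required for the single logarithm in Eq. (3.19) to match Eqs. (3.3) and (3.18). Its coefficient is then $-2/C_F$ times the two-loop term of Eq. (2.3). Every term of $\nu$ contributes to this test.

**A second determination of $\Omega_0$.** The threshold soft function of a heavy coloured particle at rest involves the same emission density, with weight $\exp(-2e^{-\gamma_E}v\cdot k/\mu)$. After removal of the Drell–Yan part, its logarithm per unit Casimir is $4a+a^2\Omega_{\rm th}$, with [21]

$$\Omega_{\rm th}=\left(\tfrac{1568}{27}+4\zeta_2-10\zeta_3+\tfrac{13}2\zeta_4\right)C_A-\tfrac{640}{27}T_Fn_l .$$

The difference between the two weights integrates over $\kappa$ to $\ln(A/\sqrt s)+\ln(D/A)$. We apply it to the $nv$ dipole minus one hemisphere of the beam–beam dipole. The logarithms of a common upper cutoff on $s$ cancel. The contributions to $(\Omega_0-\Omega_{\rm th})/4$ are:

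| Origin | Contribution |
|---|---|
| running coupling in the one-gluon terms | $-\beta_0\left(\zeta_2+\frac32\zeta_3\right)$ |
| $\rho_2$, weighted with $\ln(A/\sqrt s)$ | $-K-\beta_0+C_A\left(\frac83-\frac23\zeta_2-2\zeta_3-3\zeta_4-\frac12\nu_0\right)$ |
| $X$ and $Y$, weighted with $\ln(D/A)$ | $(\beta_0-2C_A)(\zeta_2-1)$ |
| the $A^{-1}$, $A^{-2}$ and $A^{-3}$ terms of Eq. (3.6), weighted with $\ln(D/A)$ | $C_A\zeta_4$, $\;0$, $\;C_A\left(\frac23\zeta_2-\frac53\right)$ |
| beam–beam dipole: $-\frac34$ of the $\ln^2(1+k^2/k_T^2)$ moment of the massless density (Eq. (2.29) of Ref. [12]) | $\frac32\zeta_3\beta_0+\frac{15}2\zeta_4C_A$ |

Their sum is

$$\left(-\tfrac{106}9-2\zeta_3+\tfrac{11}2\zeta_4-\tfrac12\nu_0\right)C_A+\tfrac{44}9T_Fn_l,$$

which reproduces Eq. (3.20) exactly. The moment $\nu_0$ is common to both determinations. The second one, however, uses neither Eq. (2.5), nor Eq. (3.18), nor the crossing term $4\pi^2C_A$.

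We have not compared our formulae with the numerical codes of Refs. [9], or with the expressions of Refs. [10, 11].

## 4 NNLO + parton-shower matching

### 4.1 The cumulative cross section

We evolve the hard function from $Q$ to $\mu_b$ and average the integrand of Eq. (2.1) over the direction of $\mathbf b$. The result is $W(\mu_b)$, where $W(q)=\sum_fe^{-S_f(q)}\mathcal L_f(q)$ and

$$S_f(q)=\int_{q^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\Gamma_f(\mu)-\gamma^r\Big(\bar C\ln\frac{Q^2}{q^2}+\Lambda\Big),\tag{4.1}$$

$$\mathcal L_f(q)=[C\otimes f]_q\Big\{H_f^+\,\mathbb S\,[C\otimes f]_g+aC_F\langle\Delta_1\cos2\phi\rangle\,H_f^-\,[G\otimes f]_g\Big\}.\tag{4.2}$$

Here $H_f^\pm=\frac12(H_f^{yy}\pm H_f^{xx})$ is evaluated at $\mu=Q$, with the $x$ axis along $\mathbf p_{Tc}$. The remaining couplings outside the integral, and the parton densities, are evaluated at the scale $q$.

The cross section integrated up to $q$ is $\int_0^\infty dx\,J_1(x)\,W(2e^{-\gamma_E}q/x)$. With $\partial=d/d\ln q^2$, the Mellin transform of $J_1$ turns it into

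$$e^{-2\gamma_E\partial}\,\frac{\Gamma(1-\partial)}{\Gamma(1+\partial)}\,W=\left[1+\tfrac23\zeta_3\,\partial^3+O(\partial^5)\right]W .$$

Through $O(a^2)$, $W$ is a polynomial of degree four in $L_q=\ln(Q^2/q^2)$, so the $O(\partial^5)$ terms drop out.

Define $A_1=4\bar C$ and $B_1=4\Lambda-\beta_0-5C_F$. Let $\mathcal L_f^0$ be the Born term of Eq. (4.2), and let $a\dot{\mathcal L}_f^0=\partial\mathcal L^0_f$ be its leading-order DGLAP derivative. The two highest powers of $L_q$ in the $a^2$ term of $W$ are then

$$\sum_f\Big\{\tfrac18A_1^2\,\mathcal L_f^0\,L_q^4+\Big[\tfrac12A_1\big(B_1\mathcal L_f^0+\dot{\mathcal L}_f^0\big)-\tfrac13\beta_0A_1\mathcal L_f^0\Big]L_q^3\Big\}.$$

We therefore define

$$\Sigma(\Phi,q)=\sum_fe^{-S_f}\Big\{\mathcal L_f-2\zeta_3a^2A_1\Big[\big(A_1L_q+B_1-\tfrac23\beta_0\big)\mathcal L_f^0+\dot{\mathcal L}_f^0\Big]\Big\}.\tag{4.3}$$

This function has two properties:

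1. Its expansion through $O(a^2)$ equals the NNLO cross section below $q$, up to powers of $q$.
2. Left unexpanded, it vanishes as $q\to0$, because of the double logarithm in $S_f$.

As usual, the arguments of the coupling and of the parton densities are frozen below a small cutoff. We neglect power corrections in this cutoff and in the shower cutoff.

### 4.2 The matching formula

Let $d\sigma_1$ and $d\sigma_2$ be the leading-order and NLO terms of $Wc$ + jet production. They are of relative order $a$ and $a^2$, and include the channels called regular in Ref. [5].

The Born coupling is evaluated at $Q$. The other couplings and the parton densities are evaluated at $\min(q,Q)$. With the same choice of scales, let $\Sigma'_j$ be the $O(a^j)$ term of $\Sigma'=\partial\Sigma/\partial q$.

We introduce the damping factor

$$\mathcal E(\Phi,q)=\frac{\sum_f\mathcal L_f^0(Q)\,e^{-S_f(q)}}{\sum_f\mathcal L_f^0(Q)}=1+a\,\mathcal E_1+O(a^2).$$

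The matched partonic cross section is

$$d\sigma_M=\mathcal E\,\big[(1-a\mathcal E_1)\,d\sigma_1+d\sigma_2\big]+\mathcal D\;d\Phi\,dq\,d\mathcal P,\tag{4.4}$$

$$\mathcal D=\Sigma'-\mathcal E\,\big[(1-a\mathcal E_1)\,\Sigma_1'+\Sigma_2'\big].\tag{4.5}$$

Here $d\mathcal P$ is any smooth normalized distribution of the flavours and the two remaining variables of a one-parton event, at given $\Phi$ and $q$. For $q>Q$ we set $\mathcal E=1$ and $\Sigma'=\Sigma'_j=0$.

By construction $\mathcal D=O(a^3)$ at finite $q$. It can therefore be dropped beyond the kinematic limit on $q$.

Let $\bar B(\Phi_J)$ be Eq. (4.4) integrated over the second emission, at fixed underlying $Wc$ + jet configuration $\Phi_J$. In each term $\mathcal E$ is evaluated on the kinematics of that term. Since $\Phi$ and $q$ are infrared safe, the usual NLO subtraction still applies.

Events are generated with the POWHEG formula [22]

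$$d\sigma=\bar B(\Phi_J)\,d\Phi_J\Big[\Delta(k_T^{\min})+\Delta(k_T)\,\frac{R(\Phi_R)}{B(\Phi_J)}\,d\Phi_{\rm rad}\Big].\tag{4.6}$$

Here $B$, $R$ and $\Delta$ are the Born term, the real term and the Sudakov form factor of $Wc$ + jet production. The sum over singular regions is understood. The events are then passed to a unitary shower, vetoed above $k_T$.

### 4.3 Accuracy of the matched cross section

We now show that Eq. (4.6) reproduces the NNLO value of any infrared-safe observable $O$, up to $O(a^3)$. We take infrared safety to mean that an unresolved emission changes $O$ by a power of its energy or angle.

**The partonic cross section.** Write $O=O(\Phi)+[O-O(\Phi)]$, where $O(\Phi)$ is the value on the Born projection of the event.

At fixed $\Phi$ and $q$, the integral of $d\sigma_j$ is $\Sigma_j'+R_j$. By property 1, $R_j$ is integrable at $q=0$, even when multiplied by powers of $\ln q$. Eqs. (4.4) and (4.5), with property 2, give

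$$\frac{d\sigma_M}{d\Phi}=\Sigma(\Phi,Q)+\int dq\;\mathcal E\,\big[(1-a\mathcal E_1)R_1+R_2\big].$$

The last integral converges order by order, so we may expand $\mathcal E$ under it:

$$\frac{d\sigma_M}{d\Phi}=\Sigma(\Phi,Q)+\int dq\,(R_1+R_2)+O(a^3).\tag{4.7}$$

Now split the NNLO cross section at a small value $q_0$. By property 1, the part below $q_0$ is the expansion of $\Sigma(\Phi,q_0)$. The part above it is $\int_{q_0}dq\sum_j(\Sigma_j'+R_j)$. For $q_0\to0$ their sum equals Eq. (4.7). The term $O(\Phi)$ is thus NNLO accurate.

The term $O-O(\Phi)$ vanishes as a power when all emissions are unresolved. The only other configurations with $q\to0$ contain two resolved partons that balance each other, and their phase space vanishes as $q^2$. This term can therefore also be expanded under the integral. It gives

$$\int(d\sigma_1+d\sigma_2)\,[O-O(\Phi)]+O(a^3),$$

which is its NNLO value.

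**The POWHEG emission.** The square bracket in Eq. (4.6) integrates to one. It follows that

$$\int d\sigma\,O-\int d\sigma_M\,O=\int d\Phi_R\;R\;\Big[\frac{\bar B}B\,\Delta(k_T)-\mathcal E(\Phi_R)\Big]\,\big[O(\Phi_R)-O(\Phi_J)\big].\tag{4.8}$$

The last factor removes the singularities of the radiated parton. The partition of $R$ into singular regions removes those in which the other parton alone is unresolved. The integral thus converges in the presence of any power of logarithms.

Since $R=O(a^2)$ and the first bracket is $O(a)$, the difference is $O(a^3)$. Evaluating $R/B$ at the scale $k_T$ changes it only at the same order.

**The shower.** Events with no POWHEG emission are vetoed down to the cutoff. On the other events, a unitary shower changes $O$ only through a third resolved emission and the corresponding no-emission term. Both are $O(a^3)$. This completes the argument.

Applied to observables that vanish on Born configurations, the same argument shows that $Wc$ + jet distributions are NLO accurate. In Refs. [4, 5] they are described at leading order.

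### 4.4 Inputs and limitations

Apart from the NLO calculation of $Wc$ + jet production, the only process-dependent input is the hard function. We need $H_f^-$ at tree level and $H_f^+$ to two loops.

We have not computed the two-loop term. Two-loop amplitudes with the same partonic structure are known for $tW$ production and for the crossed top-quark decay [23]. They would have to be adapted to the kinematics and lepton current considered here. For $p_{Tc}\gg m$ the term can instead be obtained from the massless $W$ + jet amplitudes by mass factorization [24], up to powers of $m/p_{Tc}$.

The accuracy established above holds at fixed $m$. Logarithms of $Q/m$ are included through $O(a^2)$ but are not resummed, and they also appear in the $O(a^3)$ remainder. Their numerical size, and the sensitivity to the infrared cutoffs, can only be assessed with an implementation. We make no claim about the logarithmic accuracy of the showered events.

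## 5 Conclusions

We have derived an NNLO+PS matching formula for the production of a massive charm quark with a leptonically decaying $W$ boson. Given the two-loop hard function, it raises the accuracy of the construction of Ref. [5] by one order, for both inclusive and one-jet observables.

The soft factor required by the matching has been obtained in closed form at two loops, with exact dependence on the mass. In suitable light-cone variables, the azimuthal average reduces to a radial integral of the emission density, Eq. (3.10). No numerical integration or interpolation grid is needed.

The soft factor applies unchanged to $tW$ production. With $C_F$ replaced by the appropriate Casimir, it holds for any single massive coloured particle produced with a colour singlet. An implementation in the POWHEG BOX RES, and a comparison with the LHC data, remain to be done.
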